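# Inhomogeneous Anisotropic Passive Scalars at All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a passive scalar in the Kraichnan flow when the injection is neither homogeneous nor isotropic. Random point sources are included, and so are constant ones in dimension $d\ge3$. For every roughness exponent $0<\xi<2$ and every real $p>1$, we prove that the structure function of order $p$ factorizes at small separations. One factor is a positive amplitude that depends only on position. The other is the structure function of a homogeneous isotropic scalar. For even $p$ the relative error is bounded by a power of the separation, and the factorization extends to all $p$-point correlations of increments. The integral scale of the velocity is kept finite, and the estimates are uniform in the diffusivity.

## 1. Introduction

Kolmogorov's theory [1] assumes that the small scales of a turbulent field forget the geometry of the forcing. A plume is a severe test of this assumption, because all of the scalar enters at one point.

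The Kraichnan model [2] is the natural place to carry out the test. For homogeneous forcing, zero modes explain why anomalous exponents should be independent of the injection [3–6], and the same picture organizes the anisotropic corrections [7]. Beyond second order this picture rests mostly on perturbation theory and simulations [8]. A Perron–Frobenius interpretation of it has also been proposed [9].

Less is known for inhomogeneous forcing. Martins Afonso and Sbragaglia [10] solved the two-point equation at zero diffusivity, with a step-function forcing correlation and without the term that couples the centre of mass to the angular sectors. They found that a mode of wavenumber $q$ recovers the homogeneous law $r^{2-\xi}$ below a length $\ell_q\propto q^{-2/(2-\xi)}$. Celani, Martins Afonso and Mazzino [11] extended the calculation to a random point source. They listed higher orders and constant emission as open problems. Mass correlations for constant emission were later studied in [12].

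The mathematical literature provides the flow [13], bounds on the steady correlations [14], and anomalous dissipation and regularization [15–17]. In particular, [17] proves a local second-order law for the unforced equation, averaged over angles and in the sense of distributions. Higher moments are considered in [18] for the initial value problem, and in [19] for another class of flows. We know of no result that compares inhomogeneous and homogeneous steady states beyond second order.

Here we prove such a comparison at every order $p>1$, pointwise in position and direction, with no term dropped. We do not compute zero modes. We show instead that a signed cloud of particles, traced backwards, has a definite chance at each scale of being stretched into one fixed dipole, and so forgets its shape. The combination of a Lyapunov bound with a minorization is borrowed from Harris' theorem [20].

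Section 2 states the result. Section 3 treats the homogeneous isotropic scalar, and section 4 compares the inhomogeneous scalar with it. Section 5 concludes. Two-particle estimates are in the Appendix.

## 2. Structure functions with non homogeneous, non isotropic forcing

### 2.1. Basic equations

We consider
$$\partial_t\theta+v\cdot\nabla\theta=\kappa\Delta\theta+f\qquad\text{in }\mathbb R^d,\quad d\ge2.\tag{1}$$
The velocity is centred, Gaussian and white in time, with spatial covariance
$$D_{\alpha\beta}(r)=\int\Big(\delta_{\alpha\beta}-\frac{k_\alpha k_\beta}{k^2}\Big)\frac{e^{ik\cdot r}\,dk}{(1+k^2)^{(d+\xi)/2}(1+\lambda^2k^2)^{d+4}},\qquad0<\xi<2.\tag{2}$$
Its integral scale is the unit of length. We take $0<\kappa\le1$, call $\eta=\kappa^{1/\xi}$ the diffusive scale, and allow any viscous scale $0<\lambda\le\eta$. The *cutoffs* $\kappa,\lambda$ make the flow classical. No constant $c,C,\gamma$ below depends on them. These constants are positive and may change from line to line.

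The spatial profile of the forcing is $f=f_{\rm reg}+f_{\rm sing}\neq0$. Here $f_{\rm reg}$ is bounded and Lipschitz, and $f_{\rm sing}$ is a measure of finite total variation supported in a compact set $\Gamma$, possibly empty. We allow two types of forcing, both independent of $v$.

- **(W) White forcing** $\sum_jf^j(x)\dot w_j(t)$, with independent Brownian motions $w_j$. The profile $f=(f^j)$ takes values in $l^2$. Either $f_{\rm reg}$ has compact support, or $d\ge3$ and $\sup_x\int|f_{\rm reg}(x)\cdot f_{\rm reg}(y)|\,dy<\infty$.
- **(S) Steady forcing** $f(x)$, real-valued and compactly supported, with $d\ge3$.

A point source corresponds to $f=\delta_0$.

For a fixed velocity, let $K_s(x,y)$ be the density at time $-s$ of a diffusing particle traced backwards from $x$ at time $0$. We use the following standard properties of stochastic flows with smooth coefficients [21]. The kernel $K_s$ is continuous, doubly stochastic, and has the same law as its transpose. Kernels over consecutive time intervals compose, and are independent and stationary. Their law is invariant under Euclidean motions. Finally, $\mathbb EK_s=e^{\chi s\Delta}$, where $\chi=\kappa+D_{11}(0)/2\in[c,C]$.

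For a signed measure $\mu$, write $\mu_s=\int\mu(dx)K_s(x,\cdot)$. Its translate by $z$ is $\mu^z$, and its total variation is $\|\mu\|$. Thus $\|\mu_s\|$ is non-increasing. For a random variable $Y$ we write $\|Y\|_p=(\mathbb E|Y|^p)^{1/p}$. For a time interval $I$ put
$$X_I(\mu)=\int_I\langle\mu_s,f(\cdot,-s)\rangle\,ds,\qquad N_I(\mu)=\|X_I(\mu)\|_p.\tag{3}$$
The steady state is $\langle\mu,\theta\rangle=X_{[0,\infty)}(\mu)$. It converges for $\mu$ supported away from $\Gamma$, by Lemma 1(c) below. We write $N=N_{[0,\infty)}$.

In case (W), $X_I$ is Gaussian given the velocity. With $q=\max(p,2)$, Minkowski's inequality gives
$$N_I(\mu)\le C\Big(\int_I\|\langle\mu_s,f\rangle\|_q^2\,ds\Big)^{1/2}\ \text{ in (W)},\qquad N_I(\mu)\le\int_I\|\langle\mu_s,f\rangle\|_q\,ds\ \text{ in (S)}.\tag{4}$$
Independence of disjoint time intervals gives
$$N_{t+I}(\mu)=\|N_I(\mu_t)\|_p.\tag{5}$$

### 2.2. General result

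The reference scalar $\theta_*$ is the steady state of (1) with an added damping $-\theta$, under white forcing of covariance $F_*(x-y)=e^{-|x-y|^2/2}$. It is homogeneous and isotropic. The damping only serves to provide a steady state when $d=2$. Define
$$S_p(z,r)=\mathbb E|\theta(z+r)-\theta(z)|^p,\qquad S_p^*(|r|)=\mathbb E|\theta_*(r)-\theta_*(0)|^p.$$

**Theorem.** *Let $p>1$, let $f$ be of type (W) or (S), and let $\Omega$ be a compact set disjoint from $\Gamma$. There are $c,C,\gamma,r_0>0$ and a function $\mathcal E(r)$ tending to $0$ as $r\to0$, all independent of the cutoffs, with the following property. If $\eta\le r_0$, there is a function $A_p:\Omega\to[c,C]$ such that*
$$\Big|\,\mathbb E|\langle\nu^z,\theta\rangle|^p-A_p(z)\,\mathbb E|\langle\nu,\theta_*\rangle|^p\Big|\le\mathcal E(r)\,S_p^*(r)\,\|\nu\|^p\tag{6}$$
*for all $z\in\Omega$, all $\eta\le r\le r_0$, and all signed measures $\nu$ of total mass zero supported in $\{|x|\le r\}$. Moreover,*
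$$|A_p(z)-A_p(z')|\le C(|z-z'|+\eta)^\gamma.\tag{7}$$
*If $p$ is an even integer, one can take $\mathcal E(r)=Cr^\gamma$.*

For a dipole $\nu=\delta_r-\delta_0$, the theorem says
$$S_p(z,r)=A_p(z)\,S_p^*(|r|)\,\big[1+O(\mathcal E(|r|))\big].\tag{8}$$
By uniformity, (8) holds with $\eta=0$ for any limit of the structure functions as $\kappa\to0$, with $A_p$ Hölder continuous. For $d\ge3$, any undamped homogeneous isotropic white forcing with a smooth integrable covariance is of type (W). Its steady state may therefore replace $\theta_*$.

For even $p$ and $|x_i|,|y_i|\le r$, polarization of (6) gives
$$\mathbb E\prod_{i=1}^p[\theta(z+x_i)-\theta(z+y_i)]=A_p(z)\,\mathbb E\prod_{i=1}^p[\theta_*(x_i)-\theta_*(y_i)]+O\big(r^\gamma S_p^*(r)\big).$$

For $p=2$ the reference function is computed in the Appendix. As $r\to0$ and $\eta/r\to0$,
$$S_2^*(r)\sim\frac{2\bar\varepsilon\,r^{2-\xi}}{d(d-1)(2-\xi)D_1},\qquad c\le\bar\varepsilon\le1,\tag{9}$$
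where $(d-1)D_1r^\xi$ is the longitudinal part of $D(0)-D(r)$ in the inertial range. Equations (8) and (9) give the small-scale power law found in [10, 11], now for the exact equation.

## 3. Analysis for the homogeneous isotropic case

### 3.1. Smoothing across scales

Put $N_*(\mu)=\|\langle\mu,\theta_*\rangle\|_p$ and $\sigma(r)=S_p^*(r)^{1/p}$. The seminorm $N_*$ is invariant under Euclidean motions, and $N_*(\mu)\le C\|\mu\|$. Let $\mathcal M$ be the space of signed measures with total mass zero and finite second moment. For $\nu\in\mathcal M$ define
$$|\nu|_\ell=\int\Big(1+\frac{|x|^2}{\ell^2}\Big)d|\nu|,\qquad b_\ell(\nu)=\sup_{k\ne0}\frac{|\hat\nu(k)|}{\ell|k|}\le|\nu|_\ell,\qquad U_\ell(\nu)=\sigma(\ell)|\nu|_\ell.$$
The turnover time at scale $\ell$ is $t_\ell=\ell^{2-\xi}$. We set $H(t)=t^{-d/(2-\xi)}$ for $t\le1$ and $H(t)=t^{-d/2}$ for $t\ge1$.

To remove the sweeping, we follow one more trajectory $Z_t$ from the origin, with its own molecular noise. Let $\tilde\nu_t$ be $\nu_t$ translated by $-Z_t$. This is a Markov process in $\mathcal M$. The next lemma is proved in the Appendix.

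**Lemma 1.** *Let $q\ge1$.*

*(a) If $\ell\ge\eta$ and $t\le t_\ell$, the separation of two trajectories satisfies $\|R_t\|_q\le C_q(\ell+|R_0|)$. Hence $\big\||\tilde\nu_t|_\ell\big\|_q\le C_q|\nu|_\ell$.*

*(b) Let $h_t(x-y)=\mathbb E\int K_t(x,w)K_t(y,w)\,dw$. Then $h_t\le CH(t)$. The functions $\ell^dh_{t_\ell}(\ell\,\cdot)$, $\ell\le1$, are equicontinuous, uniformly in the cutoffs.*

*(c) Both $\|\int K_t(x,w)^2dw\|_q$ and $\|K_t(x,y)\|_q$ are at most $C_qH(t)$. For $t\le1$ the second bound holds with an extra factor $e^{-c_q|x-y|^2/t}$.*

**Lemma 2.** *For $\varepsilon>0$, $\eta\le\ell\le1$ and $\nu\in\mathcal M$,*
$$\big\||\tilde\nu_{t_\ell}|_\ell\big\|_p\le C\int\frac{|x|^2}{\ell^2}\,d|\nu|+\varepsilon|\nu|_\ell+C_\varepsilon b_\ell(\nu),$$
*with $C$ independent of $\varepsilon$.*

*Proof.* Measure lengths in units of $\ell$, write $\tilde\nu=\tilde\nu_{t_\ell}$, and let $h$ be the rescaled kernel of Lemma 1(b). For $J\ge1$,
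$$|\tilde\nu|_1\le(1+J^2)\|\tilde\nu\|+\int_{|x|>J}|x|^2\,d|\tilde\nu|.$$
By Minkowski's inequality and Lemma 1(a), the last term has $L^p$ norm at most $C\int|x|^2d|\nu|+C\|\nu\|/J$. The first contribution comes from starting points with $|x|\ge1$. The second comes from the others, through the bound $|R|^21_{|R|>J}\le|R|^3/J$.

Since $\|\tilde\nu\|\le\|\nu\|$, we have $\big\|\|\tilde\nu\|\big\|_p\le\varepsilon'\|\nu\|+C_{\varepsilon'}\mathbb E\|\tilde\nu\|$. The Cauchy–Schwarz inequality on a ball of radius $J'$ gives
$$\mathbb E\|\tilde\nu\|\le CJ'^{\,d/2}\Big(\iint h(x-y)\,d\nu\,d\nu\Big)^{1/2}+CJ'^{-2}|\nu|_1.$$

The square root is at most $\varepsilon''|\nu|_1+C_{\varepsilon''}b_1(\nu)$. Indeed, a sequence with $|\nu_n|_1=1$ and $b_1(\nu_n)\to0$ is tight and tends weakly to zero. The double integrals then tend to zero, by Lemma 1(b) and the Arzelà–Ascoli theorem. Choose $J,\varepsilon',J',\varepsilon''$ in this order. ∎

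Two points at distance $r$ can be joined by at most $2+r/\ell$ steps of length exactly $\ell$. Also $\sigma(1)\ge c$, by Jensen's inequality after averaging $\theta_*$ over the velocity. Therefore
$$\sigma(r)\le(2+r/\ell)\sigma(\ell),\qquad N_*(\nu)\le3U_\ell(\nu),\qquad\sigma(\ell)\ge c\ell\quad(\ell\le1).\tag{10}$$

For a Lipschitz profile $g$ we thus have $|\langle\nu_s,g\rangle|\le C\ell|\tilde\nu_s|_\ell\le CU_\ell(\tilde\nu_s)$. By (4) and Lemma 1(a), any forcing with a Lipschitz profile satisfies
$$N_{[0,t]}(\nu^z)\le C\sqrt t\,U_\ell(\nu)\qquad(\eta\le\ell\le1,\ t\le t_\ell,\ z\in\mathbb R^d).\tag{11}$$
This applies to the reference forcing. The forcing older than $t$ contributes to $\langle\nu,\theta_*\rangle$ a term of norm $e^{-t}\|N_*(\tilde\nu_t)\|_p$, and the more recent forcing is centred. Hence
$$\|N_*(\tilde\nu_t)\|_p\le e^tN_*(\nu),\qquad\big|N_*(\nu)-\|N_*(\tilde\nu_t)\|_p\big|\le C\sqrt t\,U_\ell(\nu).\tag{12}$$
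The first inequality holds for all $t$, and the second in the range of (11).

**Lemma 3.** *Uniformly in $\ell\ge\eta$, $\sigma(r)/\sigma(\ell)\to0$ as $\ell\to0$ and $r/\ell\to0$. Moreover $\sigma(r)\le C(r+\eta)^\gamma$.*

*Proof.* Apply (12), (10) and Lemma 2 to a dipole of length $r\le\ell$, for which $b_\ell=r/\ell$. This gives
$$\sigma(r)/\sigma(\ell)\le C\big(r^2/\ell^2+\varepsilon+t_\ell^{1/2}\big)+C_\varepsilon r/\ell,$$
which proves the first claim. For the second, fix $R$ with $\sigma(\ell/R)\le\sigma(\ell)/2$ for all small $\ell\ge\eta$, and iterate. For $r<\eta$ use $\sigma(r)\le3\sigma(\eta)$. ∎

### 3.2. Formation of a dipole

Call $\nu\ne0$ *$J$-regular at scale $\ell$* if $|\nu|_\ell\le Jb_\ell(\nu)$.

**Lemma 4.** *For $J,R\ge1$ there are $s_0,c_0\in(0,1]$ with the following property. Let $\nu$ be $J$-regular at a scale $\ell\in[\eta,1]$. There is a number $m$ with $(16J)^{-2}|\nu|_\ell\le|m|\le|\nu|_\ell$ such that, with probability at least $c_0$,*
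$$\tilde\nu_{s_0t_\ell}=m(\delta_{R\ell e_1}-\delta_0)+\nu',\qquad\nu'=\int(\delta_x-\delta_{x'})\,\pi(dx,dx'),$$
*where $\int(1+|x-x'|/\ell)\,d|\pi|\le C|\nu|_\ell$. The constant $C$ does not depend on $J$ or $R$.*

In particular $N_*(\nu')\le CU_\ell(\nu)$, by (10).

*Proof.* Use $\ell$ as the unit of length and normalize $|\nu|_1=1$.

*Choice of a half-space.* Integration by parts gives
$$|\hat\nu(k)|\le|k|\sum_{e=\pm k/|k|}\int_0^\infty|\nu(x\cdot e>y)|\,dy.$$
So one of these integrals is at least $1/(4J)$, for some unit vector $e$. The integrand is at most $(1+y^2)^{-1}$. Hence it is at least $(16J)^{-2}$ on a subset of $[0,16J]$ of measure at least $1/(8J)$.

Put $w=1/(32JR)$. By Fubini's theorem, the layer $\{|x\cdot e-y|\le w\}$ has $|\nu|$-mass above $1/R$ only for a set of $y$ of measure at most $1/(16J)$. We can therefore choose $y\in(w,16J]$ such that the layer has mass at most $1/R$ and $m=\nu(x\cdot e>y)$ has the stated size.

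*A deterministic stirring.* Take a unit vector $e'\perp e$. First apply a shear whose displacement is $0$ below the layer and $Re'$ above it, with a smooth monotone profile in between. Then apply a rotation taking $e'$ to $e_1$. Cut off the stream forms of both velocity fields between the radii $2R$ and $4R$.

We obtain a compactly supported divergence-free field $u(x,s)$, $0\le s\le1$, with $u(0,s)=0$. Its spatial derivatives are bounded in terms of $J$ and $R$. Let $\Psi$ be its time-one map, and put $T(x)=Re_11_{x\cdot e>y}$. Then $T$ carries $\nu$ to $m(\delta_{Re_1}-\delta_0)$, and
$$|\Psi(x)-T(x)|\le5|x|+R\,1_{\rm layer}(x).$$
For $|x|\le R$ this follows from the construction. For $|x|>R$ it follows from $|\Psi(x)|\le4|x|$. Thus $\int|\Psi-T|\,d|\nu|\le C$.

*Its probability.* Return to the original units and let $t=s_0t_\ell$. Add to the velocity the adapted drift
$$\frac\ell t\,u\Big(\frac{x-Z_s}\ell,\frac st\Big),\qquad0\le s\le t.$$
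By (2) and $\lambda\le\ell\le1$, the squared Cameron–Martin norm of $u(\cdot/\ell,s)$ is at most $C_u\ell^{-\xi}$. The time integral of the squared norm of the drift is therefore at most $C_u/s_0$. By Girsanov's theorem, the drift is realized under a probability $\mathbb P'$ whose density has second moment at most $e^{C_u/s_0}$. The density depends only on the velocity and on the molecular noise of $Z$.

Under $\mathbb P'$, the rescaled separation $Y^x$ from $Z$ of a particle started at $\ell x$ follows the flow of $u$, plus a martingale. By (A1), the martingale has variance at most $C_us_0(1+|x|^2)$. Gronwall's lemma gives
$$\mathbb E'|Y_t^x-\Psi(x)|\le C_u\sqrt{s_0}\,(1+|x|).$$
Choose $s_0$ so that $C_u\sqrt{s_0}\le1$.

Let $\pi$ be the integral against $\nu$ of the law of $(Y_t^x,T(x))$, given the velocity and the noise of $Z$. In rescaled units, $\mathbb E'\int(1+|x-x'|)\,d|\pi|\le C$. The required event thus has $\mathbb P'$-probability at least $1/2$. By the Cauchy–Schwarz inequality its original probability is at least $\frac14e^{-C_u/s_0}$. ∎

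### 3.3. Uniform bounds

**Lemma 5.** *(a) For every $\varepsilon>0$, all $\eta\le\ell\le\ell_\varepsilon$ and all $\nu\in\mathcal M$,*
$$N_*(\nu)\le\varepsilon U_\ell(\nu)+C_\varepsilon\sigma(\ell)b_\ell(\nu),\qquad\sigma(\ell)b_\ell(\nu)\le\varepsilon U_\ell(\nu)+C_\varepsilon N_*(\nu).$$
*(b) There are $\Lambda\ge2$, $\ell_0\le1/\Lambda$ and $C_1\ge1$ such that, for $\eta\le\ell\le\ell_0$,*
$$\mathbb E\,U_{\Lambda\ell}(\tilde\nu_{t_{\Lambda\ell}})^p\le\tfrac12U_\ell(\nu)^p+C_1N_*(\nu)^p.\tag{13}$$

*Proof.* For any $\Lambda\ge1$ with $\Lambda\ell\le1$, apply Lemma 2 at scale $\Lambda\ell$ with $\varepsilon=\Lambda^{-2}$. Since $\sigma(\Lambda\ell)\le3\Lambda\sigma(\ell)$,
$$\|U_{\Lambda\ell}(\tilde\nu_{t_{\Lambda\ell}})\|_p\le C\Lambda^{-1}U_\ell(\nu)+C_\Lambda\sigma(\ell)b_\ell(\nu).\tag{14}$$
Together with (12) and (10), this proves the first inequality in (a): take $\Lambda$ large and then $\ell$ small.

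The second inequality is trivial unless $\nu$ is $J$-regular with $J=1/\varepsilon$. In that case, on the event of Lemma 4,
$$N_*(\tilde\nu)\ge|\nu|_\ell\big[(16J)^{-2}\sigma(R\ell)-C\sigma(\ell)\big].$$
By Lemma 3 this exceeds $U_\ell(\nu)$ if $R$ is large and $\ell$ is small. Now (12) gives $N_*(\nu)\ge e^{-1}c_0^{1/p}U_\ell(\nu)$, which suffices.

For (b), fix $\Lambda$ large in (14) and insert the second inequality of (a). This bounds the left side of (14) by $\frac12U_\ell(\nu)+CN_*(\nu)$. Take $p$-th powers and use convexity. ∎

From now on $\Lambda$, $\ell_0$ and $C_1$ are fixed.

**Lemma 6.** *Let $\eta\le\ell\le\ell_0$, $\nu\in\mathcal M$ and $0<s\le1$.*

*(a) $\big\|\|\nu_s\|\big\|_p\le Cs^{-1/(2-\xi)}U_\ell(\nu)$.*

*(b) If $\nu$ is supported in $\{|x|\le\ell\}$ and $\rho>2\ell$, then for all large $n$*
$$\big\||\nu_s|(|x|>\rho)\big\|_p\le C_n(\sqrt s/\rho)^n\,s^{-1/(2-\xi)}U_\ell(\nu).$$

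*(c) For a Lipschitz profile, (11) holds for all $t\le t_{\ell_0}$.*

*Proof.* Put $L_j=\Lambda^j\ell$, $T_0=0$ and $T_j=t_{L_1}+\dots+t_{L_j}$. Iterating (13) and using (12), we obtain
$$\|U_{L_j}(\tilde\nu_{T_j})\|_p\le CU_\ell(\nu)\qquad\text{whenever }L_j\le\ell_0.\tag{15}$$

(a) Take the largest $j$ with $T_j\le s$ and $L_j\le\ell_0$. Then $L_j\ge cs^{1/(2-\xi)}$, and $\|\nu_s\|\le\|\nu_{T_j}\|\le CU_{L_j}(\tilde\nu_{T_j})/L_j$.

(b) Put $s_i=2^{-i}s$ and $\rho_i=\frac\rho2(1+2^{-i/4})$. Mass outside radius $\rho_i$ at time $s_i$ either was outside radius $\rho_{i+1}$ at time $s_{i+1}$, or has since travelled a distance $c\rho2^{-i/4}$. One-particle displacements are Gaussian. The second contribution therefore has $L^p$ norm at most
$$C_n\big(2^{-i/4}\sqrt s/\rho\big)^n\,\big\|\|\nu_{s_{i+1}}\|\big\|_p.$$
Sum over $i$ using (a). The remainder tends to zero because $\ell<\rho/2$.

(c) On each interval $[T_j,T_{j+1}]\cap[0,t]$, use (5), then (11) at scale $L_{j+1}$, then (15). The square roots of the lengths of these intervals sum to at most $C\sqrt t$. ∎

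## 4. Analysis for the inhomogeneous case

### 4.1. Recent and old injection

We split the forcing at a time lag $\tau\le\tau_0:=\min(t_{\ell_0},1/2)$. The recent part is small. The old part has been smoothed by the flow, however singular the source is.

**Lemma 7.** *(a) If $z\in\Omega$, $\eta\le\ell\le r_0$, and $\nu\in\mathcal M$ is supported in $\{|x|\le\ell\}$, then*
$$N_{[0,\tau]}(\nu^z)\le C\sqrt\tau\,U_\ell(\nu).\tag{16}$$
*(b) There is $k_0\ge1$ such that the seminorms $M_z(\nu)=\tau^{k_0}N_{[\tau,\infty)}(\nu^z)$ satisfy*
$$M_z(\nu)\le CU_\ell(\nu),\qquad M_z(\delta_x-\delta_{x'})\le C(1+|x-x'|/\ell)\,\sigma(\ell),\tag{17}$$
$$|M_z(\nu)-M_{z'}(\nu)|\le C(|z-z'|+\eta)^\gamma U_\ell(\nu),\tag{18}$$
$$\big|M_z(\nu)-\|M_z(\tilde\nu_t)\|_p\big|\le C\ell^\gamma U_\ell(\nu).\tag{19}$$
*These hold for all $z,z'\in\mathbb R^d$, $\nu\in\mathcal M$, $\eta\le\ell\le\ell_0$ and $t\le t_{\Lambda\ell}$. The constants do not depend on $\tau$.*

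*Proof.* (a) Lemma 6(c) handles $f_{\rm reg}$. For $f_{\rm sing}$, let $2\rho=\min(1,\operatorname{dist}(\Omega,\Gamma))$ and take $r_0<\rho/2$. By (5), (4) and Lemma 1(c), its contribution over $[2s,4s]$ has norm at most
$$CH(s)\Big(e^{-c\rho^2/s}\big\|\|\nu_s\|\big\|_p+\big\||\nu_s|(|x|>\rho)\big\|_p\Big).$$
By Lemma 6 this is at most $CsU_\ell(\nu)$. Sum over $s=2^{-i}\tau$, $i\ge2$.

(b) For a compactly supported profile, Lemma 1(c) gives $\|\langle\mu_s,f\rangle\|_q\le CH(s)\|\mu\|$. For a non-compact $f_{\rm reg}$, Schur's test gives $|\langle\mu_s,f_{\rm reg}\rangle|\le C\|\mu_s\|_{L^2}$, and the bound becomes $CH(s)^{1/2}\|\mu\|$. Under (W) or (S), the integrals in (4) then converge at infinity. So, for some $k$, all finite measures $\mu$ and all $t\le1$,
$$N_{[\tau/2,\infty)}(\mu)\le C\tau^{-k}\|\mu\|,\qquad N_{[\tau/2,\tau/2+t]}(\mu)\le C\tau^{-k}\sqrt t\,\|\mu\|.$$
Apply these to $\mu=(\nu_{\tau/2})^z$, and use (5) and Lemma 6(a). For a larger $k$,
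$$N_{[\tau,\infty)}(\nu^z)\le C\tau^{-k}U_\ell(\nu),\qquad N_{[\tau,\tau+t]}(\nu^z)\le C\tau^{-k}\sqrt t\,U_\ell(\nu).\tag{20}$$
The first bound is uniform in $z$. It gives (17), after cutting a long dipole into dipoles of length at most $\ell$.

For (18), use (5) with the same $\nu_{\tau/2}$ at both positions. The triangle inequality gives
$$\big|N_{[\tau,\infty)}(\nu^z)-N_{[\tau,\infty)}(\nu^{z'})\big|\le\big\|\|\nu_{\tau/2}\|\big\|_p\,\sup_xN_{[\tau/2,\infty)}(\delta_{x+z}-\delta_{x+z'}).$$
The supremum is at most $C\tau^{-k}(|z-z'|+\eta)^\gamma$. When $|z-z'|\le\ell_0$, this follows from (20), with lag $\tau/2$ and at scale $\max(|z-z'|,\eta)$, and from Lemma 3. Otherwise it follows from the total variation bound. Lemma 6(a) now gives (18) for $k_0$ large.

Finally, (5) reads $\tau^{k_0}N_{[\tau+t,\infty)}(\nu^z)=\|M_{z+Z_t}(\tilde\nu_t)\|_p$. By (20), the left side differs from $M_z(\nu)$ by at most $C\sqrt t\,U_\ell(\nu)$. By (18), Hölder's inequality and Lemma 1(a), the right side differs from $\|M_z(\tilde\nu_t)\|_p$ by at most $C(\sqrt t+\eta)^\gamma U_\ell(\nu)$. This proves (19). ∎

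### 4.2. Loss of memory

Write $\Phi=M_z^p$, $\Phi_*=N_*^p$ and $V_\ell=U_\ell^p$. By (10), (12), (17) and (19), both $\Phi$ and $\Phi_*$ lie between $0$ and $CV_\ell$, and both satisfy
$$|\Phi(\nu)-\mathbb E\Phi(\tilde\nu_t)|\le C\ell^\gamma V_\ell(\nu)\qquad(t\le t_{\Lambda\ell}).\tag{21}$$
Everything in this subsection is uniform in $\tau$, $z$ and the cutoffs.

**Proposition.** *There is a function $\mathcal E_0(L)\to0$ such that, for every small $L\ge\eta$, some number $\alpha$ satisfies*
$$|\Phi-\alpha\Phi_*|\le\mathcal E_0(L)\,V_\ell\quad\text{on }\mathcal M,\qquad\text{for all }\ell\in[\eta,L].$$
*For even $p$ one can take $\mathcal E_0(L)=CL^{\gamma'}$ with $\gamma'>0$.*

*Proof.* Call $[\alpha,\beta]$ a *bracket of tolerance $\varepsilon$ at scale $\ell$* if
$$\alpha\Phi_*-\varepsilon V_\ell\le\Phi\le\beta\Phi_*+\varepsilon V_\ell\quad\text{on }\mathcal M.$$
Its width is $\omega=\beta-\alpha$. Testing on a dipole of length $\ell$ shows that $|\alpha|,|\beta|\le C(1+\omega+\varepsilon)$.

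*Step 1: descent.* Apply a bracket at scale $\Lambda\ell$ to $\tilde\nu_{t_{\Lambda\ell}}$ and take expectations. By (13) and (21), $[\alpha-C_1\varepsilon,\beta+C_1\varepsilon]$ is a bracket at scale $\ell$, of tolerance $\varepsilon/2+C(1+|\alpha|+|\beta|)\ell^\gamma$.

By induction, a bracket at a small scale $L$ gives one at every scale $\Lambda^{-k}L\ge\eta$, with
$$\text{endpoint shifts}\le2C_1\varepsilon+CL^\gamma,\qquad\text{tolerance}\le2^{-k}\varepsilon+C\varrho^kL^\gamma,\tag{22}$$
for some $\varrho<1$. The constant $C$ and the required smallness of $L$ depend only on an upper bound for $\omega+\varepsilon$.

Call a width *attainable* if, for every $\varepsilon>0$, brackets of that width and of tolerance $\varepsilon$ exist at all sufficiently small scales $\ell\ge\eta$. Since $[0,0]$ is a bracket of tolerance $C$ at every scale, (22) shows that some finite width $\omega_0>0$ is attainable.

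*Step 2: contraction.* Take a bracket at a small scale $L$, of width $0<\omega\le\omega_0$ and tolerance $\varepsilon\le1$. By Lemma 5(a) we can fix $J$ such that
$$\Phi_*(\nu)\le V_L(\nu)/(8C_1)\quad\text{whenever }\nu\text{ is not }J\text{-regular at scale }L.\tag{23}$$

Let $\mathsf d=\delta_{RLe_1}-\delta_0$, with $R$ chosen below. If $\Phi(\mathsf d)\le\frac12(\alpha+\beta)\Phi_*(\mathsf d)$, put $\Xi=\beta\Phi_*-\Phi$. Otherwise put $\Xi=\Phi-\alpha\Phi_*$. In both cases
$$-\varepsilon V_L\le\Xi\le\omega\Phi_*+\varepsilon V_L,\qquad\Xi(\mathsf d)\ge\tfrac\omega2\sigma(RL)^p.\tag{24}$$

Let $\nu$ be $J$-regular, and let $0<\vartheta\le1$. On the event of Lemma 4 we have $\tilde\nu=m\mathsf d+\nu'$. By (10) and (17), both $N_*(\nu')$ and $M_z(\nu')$ are at most $CU_L(\nu)$. By Lemma 3, they are at most $\vartheta|m|\sigma(RL)$ once $R$ is large and $L$ is small. Since $M_z(\mathsf d)\le C\sigma(RL)$, it follows that
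$$|\Xi(\tilde\nu)-\Xi(m\mathsf d)|\le C\vartheta|m|^p\sigma(RL)^p.\tag{25}$$

Choose $\vartheta$ to be a small multiple of $\omega$. Then $\Xi(\tilde\nu)\ge\frac\omega4|m|^p\sigma(RL)^p\ge c\,\omega V_L(\nu)$ on this event. Off the event, $\Xi(\tilde\nu)\ge-\varepsilon V_L(\tilde\nu)$. By (21) and Lemma 1(a),
$$\Xi(\nu)\ge\big(c\,c_0\,\omega-C\varepsilon-CL^\gamma\big)V_L(\nu).\tag{26}$$
For small $\varepsilon$ and $L$ this gives $\Xi(\nu)\ge c'\Phi_*(\nu)$, with $0<c'\le\omega$. The number $c'$ stays bounded below when $\omega$ does.

For the remaining $\nu$, (23) and (24) give
$$\Xi(\nu)\ge c'\Phi_*(\nu)-\big(\varepsilon+c'/(8C_1)\big)V_L(\nu).$$
We may therefore move one endpoint inwards by $c'$, at the price of raising the tolerance to $\varepsilon+c'/(8C_1)$.

Now descend by (22). The new width is at most
$$\omega-c'+4C_1\varepsilon+c'/2+CL^\gamma\le\omega-c'/4,$$
provided $\varepsilon+L^\gamma$ is small compared with $c'$. The tolerance becomes arbitrarily small as $k$ grows. So if $\omega$ is attainable, then $\omega-c'/4$ is attainable. Hence every positive width is attainable.

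*Step 3: even $p$.* In this case $P(s)=\Xi(m\mathsf d+s\nu'/\vartheta)$ is a polynomial of degree at most $p$. Markov's inequality for polynomials gives
$$|P(\vartheta)-P(0)|\le p^2\vartheta\sup_{|s|\le1}|P(s)|.$$
Bounding the supremum by (24), we can replace (25) by
$$|\Xi(\tilde\nu)-\Xi(m\mathsf d)|\le C\vartheta\,\omega\,|m|^p\sigma(RL)^p+C_{R,\vartheta}\,\varepsilon\,\big(V_L(\nu)+V_L(\tilde\nu)\big).$$
Thus $\vartheta$, $R$ and $c_0$ can be fixed independently of $\omega$, and (26) still holds.

Step 2 now works with $c'=c\,\omega$ whenever $\varepsilon+L^\gamma\le c_1\omega$, for a fixed $c_1>0$. Fix $k$ large. One contraction followed by $k$ descents multiplies the width by $1-c/4$. By (22), it also preserves the condition $\varepsilon+L^\gamma\le c_1\omega$. Start from the attainable width $\omega_0$ at a small scale of order one. Then width and tolerance decay as a power of the scale.

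*Step 4: conclusion.* At each small scale $L\ge\eta$ we have a bracket whose width and tolerance tend to zero with $L$, as a power when $p$ is even. By (22), the assertion holds with a single $\alpha$ at all scales $\Lambda^{-k}L\ge\eta$. Intermediate scales follow from $U_{\ell'}\le3\Lambda U_\ell$ for $\ell\le\ell'\le\Lambda\ell$. ∎

### 4.3. The amplitude

Define
$$A_p(z)=S_p(z,\eta e_1)/S_p^*(\eta).$$

**Proof of (6), (7) and the upper bound.** Let $\nu$ be supported in $\{|x|\le\ell\}$, with $\eta\le\ell\le r\le r_0$. Equations (16) and (17) with $\tau=\tau_0$ give $N(\nu^z)\le CU_\ell(\nu)$. Hence $A_p\le C$.

For general $\tau$, (16) and the Proposition with $L=r$ give a number $\alpha'$, independent of $\ell$ and $\nu$, such that
$$|N(\nu^z)^p-\alpha'\Phi_*(\nu)|\le C\big(\sqrt\tau+\tau^{-k_0p}\mathcal E_0(r)\big)V_\ell(\nu).$$
Choose $\tau=\mathcal E_0(r)^{1/(2k_0p)}$. The coefficient on the right is then bounded by a positive power of $\mathcal E_0(r)$. Taking $\ell=\eta$ and $\nu=\delta_{\eta e_1}-\delta_0$ shows that $\alpha'$ equals $A_p(z)$ up to the same error. Taking $\ell=r$ proves (6).

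For the same dipole, (16) and (18) give
$$|A_p(z)^{1/p}-A_p(z')^{1/p}|\le C\big(\sqrt\tau+\tau^{-k_0}(|z-z'|+\eta)^\gamma\big).$$
Optimizing in $\tau$ proves (7).

**Proof of the lower bound.** *Step 1: a test function.* We claim that there is a nonzero smooth $\varphi\in L^2$, bounded with bounded derivatives and independent of the cutoffs, such that
$$\|\langle\mu_t,\varphi\rangle\|_p\le CN(\mu)\qquad\text{for all }t\ge0.\tag{27}$$
Here $\mu$ is supported away from $\Gamma$. Let $\mathcal F_t$ be the history up to backward time $t$, let $I=[t+1/\chi,\,t+2/\chi]$, and write $X=\langle\mu,\theta\rangle$.

In case (W), choose $j$ with $f^j\ne0$, and let $G$ be the increment of $w_j$ over $I$. Then
$$\mathbb E[XG\,|\,\mathcal F_t]=\chi^{-1}\langle\mu_t,\varphi\rangle,\qquad\varphi=\int_1^2e^{s\Delta}f^j\,ds.$$
When $f_{\rm reg}$ is not compactly supported, its components lie in $L^2$ by Schur's test, so $\varphi\in L^2$ in all cases.

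In case (S), put $\psi=(-\Delta)^{-1}f$. Choose a smooth compactly supported divergence-free $u$ with $u\cdot\nabla\psi\not\equiv0$. Let $G$ be the Wiener integral over $I$ of $u$ against the velocity, in the Cameron–Martin product. For $s<s'$, the martingale
$$\mathbb E[\langle\mu_{s'},f\rangle\,|\,\mathcal F_s]=\langle\mu_s,e^{\chi(s'-s)\Delta}f\rangle$$
has covariation $1_I(s)\langle\mu_s,u\cdot\nabla e^{\chi(s'-s)\Delta}f\rangle\,ds$ with $G$. Taking expectations and integrating in $s$ and $s'$ gives
$$\mathbb E[XG\,|\,\mathcal F_t]=\chi^{-2}\langle\mu_t,\varphi\rangle,\qquad\varphi=\int_1^2e^{s\Delta}(u\cdot\nabla\psi)\,ds.$$

In both cases $\varphi\ne0$, because the Fourier multiplier $\int_1^2e^{-sk^2}ds$ is positive. The variable $G$ is Gaussian, has bounded variance, and is independent of $\mathcal F_t$. Since $p>1$, the conditional Hölder inequality proves (27).

*Step 2: the test function detects every measure.* Put $N^\circ(\mu)=\sum_{k\ge1}2^{-k}\|\langle\mu_{1/k},\varphi\rangle\|_p$. We claim that for every $\varepsilon>0$ there is $C_\varepsilon$ such that
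$$N_*(\mu)\le\varepsilon|\mu|_1+C_\varepsilon N^\circ(\mu^z)\qquad(\mu\in\mathcal M,\ z\in\Omega,\ \eta\le1/C_\varepsilon).\tag{28}$$
If not, there are sequences with $\eta_n\to0$, $|\mu_n|_1=1$, $N_*(\mu_n)\ge\varepsilon$ and $N^\circ(\mu_n^{z_n})\to0$. By tightness we may assume that $\mu_n^{z_n}$ converges weakly to some $\mu$.

Let $\Psi$ be the time-one map of a compactly supported divergence-free field $u(x,s)$, smooth in $x$ and piecewise constant in $s$. Apply Girsanov's theorem with the drift $t^{-1}u(x,s/t)$, where $t=1/k$. Under the new probability, a particle started at $x$ ends within mean distance $C_u\sqrt t$ of $\Psi(x)$. Hölder's inequality gives
$$|\langle\mu_n^{z_n},\varphi\circ\Psi\rangle|\le C_u\sqrt t+C_{u,t}\,N^\circ(\mu_n^{z_n}).$$
Letting $n\to\infty$ and then $k\to\infty$, we find $\langle\mu,\varphi\circ\Psi\rangle=0$.

Any orientation-preserving rigid motion $Q$ agrees with such a $\Psi$ on an arbitrarily large ball. Compose with the flow of a compactly supported divergence-free field $u$, and differentiate at time zero. This gives $\langle\mu,u\cdot\nabla(\varphi\circ Q)\rangle=0$ for all such $u$. Hence, as distributions,
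$$\nabla\mu\wedge\nabla(\varphi\circ Q)=0.$$

Since $\varphi$ is not constant, near any point we can choose two motions $Q$ that give linearly independent gradients. The two resulting relations force $\nabla\mu=0$ there. As $\mu$ is finite, $\mu=0$.

Convolution of $\mu_n$ with a mollifier of width $a$ changes $N_*(\mu_n)$ by at most $C(a+\eta_n)^\gamma$, by Lemma 3. The mollified measures tend to zero in total variation. So $N_*(\mu_n)\to0$, a contradiction. This proves (28).

*Step 3.* Let $\nu=\delta_{\eta e_1}-\delta_0$, so that $U_\eta(\nu)=3\sigma(\eta)$. By Lemma 6(c), applied to the reference forcing, we can fix a small $t>0$ such that $\|N_*(\nu_t)\|_p\ge\sigma(\eta)/2$. Lemma 6(a) and (b), summed over dyadic shells, give $\big\||\nu_t|_1\big\|_p\le C\sigma(\eta)$. By (27), $\|N^\circ((\nu_t)^z)\|_p\le CN(\nu^z)$. Applying (28) to $\nu_t$ gives
$$\tfrac12\sigma(\eta)\le C\varepsilon\,\sigma(\eta)+CC_\varepsilon N(\nu^z).$$
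Fix $\varepsilon$ small and decrease $r_0$ accordingly. Then $A_p(z)\ge c$, and the Theorem is proved. ∎

## 5. Conclusions

In the Kraichnan model, the injection enters the leading small-scale statistics of order $p$ only through the amplitude $A_p(z)$. This amplitude is positive at every point away from the singular set of the source, including points where no scalar is injected. Whatever scaling exponents the homogeneous isotropic scalar has are therefore shared by all the forcings considered here. This extends the restoration of homogeneity found in [10] from second order to every order $p>1$. For the leading small-scale behaviour, it also answers the questions of [11] on higher orders and, in $d\ge3$, on constant emission.

We have not computed the exponents, and we have no rate of convergence when $p$ is not an even integer. We have also not tracked how $r_0$ depends on the distance from the source. The two-point calculation of [11] suggests a crossover at $r\sim|z|^{2/(2-\xi)}$. We do not prove that this scale governs all orders.

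## Appendix

**Proof of Lemma 1.** The separation $R_t$ of two trajectories is a diffusion with generator $a_{\alpha\beta}\partial_\alpha\partial_\beta=\nabla\cdot a\nabla$, where $a(r)=D(0)-D(r)+2\kappa I$. For $\ell\ge\eta$,
$$c\min(|r|,1)^\xi\,I\le a(r)\le C(\kappa+|r|^\xi)\,I\le C\,t_\ell^{-1}(\ell^2+|r|^2)\,I.\tag{A1}$$
The upper bound follows from $1-\cos(k\cdot r)\le2\min(1,k^2r^2)$. For the lower bound, restrict the integral (2) to $1/2\le|k||r|\le1$ when $\lambda\le|r|\le1$, and to $|k|\le1$ when $|r|\ge1$. When $|r|\le\lambda$, use $\kappa\ge|r|^\xi$.

(a) The first claim follows from (A1), the Burkholder–Davis–Gundy inequality and Gronwall's lemma. The second follows by Minkowski's inequality.

(b) The function $h_t(r)$ is the transition density of the separation from $r$ to $0$. Bounds of this kind are known [14, 15, 17]. We include an argument that is uniform in our cutoffs.

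The lower bound in (A1) is preserved by the rescalings $a(r)\mapsto\ell^{-\xi}a(\ell r)$ with $\ell\le1$, and $a(r)\mapsto a(Lr)$ with $L\ge1$. It therefore suffices to work at time one, assuming only that lower bound.

Choose $q$ with $2d/(d+2)<q<2d/(d+\xi)$. On each unit cube, Hölder's inequality bounds $\|\nabla\zeta\|_{L^q}^2$ by $C\int\nabla\zeta\cdot a\nabla\zeta$. Apply Sobolev's inequality on each cube and sum. With $q^*=dq/(d-q)>2$,
$$\|\zeta\|_{L^{q^*}}^2\le C\int\big(\nabla\zeta\cdot a\nabla\zeta+\zeta^2\big).$$
For a symmetric Markov semigroup, this inequality bounds the kernel at each time in $(0,1]$, in terms of that time, $q^*$ and $C$ only [22, section 2.4]. Thus $h_1\le C$.

Splitting the time interval into three and using the spectral theorem on the middle part gives $|\partial_th_t|\le C$ at $t=1$. The function $h_1$ is radial. The divergence theorem therefore gives $|a_\parallel(r)h_1'(r)|\le Cr$, where $a_\parallel$ is the longitudinal part of $a$. Hence $|h_1'(r)|\le Cr^{1-\xi}$ for $r\le1$. This gives uniform continuity at the origin, and then everywhere because $h_1$ is positive definite.

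(c) The quantity $Y_t=\int K_t(x,w)^2dw$ is non-increasing, since the kernels are doubly stochastic. Also $\mathbb E[Y_{t+s}\,|\,\mathcal F_t]\le\sup h_s\le CH(s)$. For integer $n$ this gives
$$\mathbb E\,Y_{ns}^n\le\mathbb E[Y_sY_{2s}\cdots Y_{ns}]\le(CH(s))^n,$$
which is the first bound.

By composition and the Cauchy–Schwarz inequality, $K_{2t}(x,y)\le(Y_tY_t')^{1/2}$, where $Y_t'$ is an independent copy of $Y_t$. This is the second bound. Interpolating between a higher moment and the Gaussian mean $\mathbb EK_t(x,y)$ gives the exponential factor. ∎

**Derivation of (9).** The correlation function of $\theta_*$ is $\mathcal C(r)=\int_0^\infty e^{-2t}\,\mathbb E_rF_*(R_t)\,dt$. It is radial and solves $\nabla\cdot a\nabla\mathcal C=2\mathcal C-F_*$. Hence
$$-a_\parallel(r)\,\mathcal C'(r)=r^{1-d}\int_0^rs^{d-1}(F_*-2\mathcal C)(s)\,ds.$$
Put $\bar\varepsilon=1-2\mathcal C(0)$. Since $\mathbb E_0F_*(R_t)\le CH(t)$, we have $c\le\bar\varepsilon\le1$.

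By (A1), $|\mathcal C'(r)|\le Cr^{1-\xi}$ for $r\le1$. The right side above therefore equals $(\bar\varepsilon+O(r^{2-\xi}))\,r/d$. Dominated convergence in (2) gives $a_\parallel(r)\sim(d-1)D_1r^\xi$ as $r\to0$ and $\eta/r\to0$. Integrating, and using $S_2^*(r)=2(\mathcal C(0)-\mathcal C(r))$, gives (9).
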